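\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathcal{P}_2}
\newcommand\E{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}

\title[Ellipse law and collapse to a wall]{Dynamics of the anisotropic Coulomb flow: ellipse law and collapse to a dislocation wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long time behavior of the planar gradient flow with kernel $-\log|x|+\alpha x_1^2/|x|^2$ and quadratic confinement, without smallness or symmetry assumptions. For $0\le\alpha<1$, a uniform ellipse is the only square integrable steady state, and it attracts every solution in a natural class. For $\alpha=1$, the case of edge dislocations of one sign, every such solution collapses to a vertical wall carrying the semicircle law. A new Lyapunov functional shows that the misalignment is at most $(1+o(1))/(2t)$, which is optimal, constant included. For $\alpha>1$, every square integrable solution breaks down in finite time. The three results rest on one cubic identity for the Cauchy transform.
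\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider probability measures $\rho_t$ on the plane evolving by
\begin{equation}\label{eq}
\left\lbrace
\begin{array}{l}
\partial_t\rho=\Div(\rho\nabla P),\quad t>0,\ x\in\R^2,\\[2pt]
P=W*\rho+\frac12|x|^2,\\[2pt]
W(x)=-\log|x|+\alpha A(x),\quad A(x)=x_1^2/|x|^2.
\end{array}
\right.
\end{equation}
Up to a factor $2$ in time, this is the Wasserstein gradient flow of the nonnegative energy
$$
I(\rho)=\iint W(x-y)\,d\rho(x)\,d\rho(y)+\int|x|^2d\rho .
$$
Exchanging the coordinates changes the sign of $\alpha$, so we take $\alpha\ge0$. For $\alpha=0$ the equation describes a Coulomb gas. For $\alpha=1$, $W$ is the interaction of two edge dislocations with the same Burgers vector $e_1$.

It was long conjectured that such dislocations line up in vertical walls. The static form of the conjecture was proved by Mora, Rondi and Scardia \cite{MRS}: for $\alpha=1$ the only minimizer of $I$ is
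$$
\mu_1=\delta_0\otimes\sigma_\star,\qquad d\sigma_\star(y)=\frac1\pi\sqrt{(2-y^2)_+}\,dy.
$$
Carrillo, Mateu, Mora, Rondi, Scardia and Verdera \cite[Theorem 1.1]{Ell} then showed that for $0\le\alpha<1$ the only minimizer is the uniform probability measure $\mu_\alpha$ on
$$
\Omega_\alpha=\Big\{\frac{x_1^2}{1-\alpha}+\frac{x_2^2}{1+\alpha}\le1\Big\},
$$
and that its potential $P$ is constant on $\Omega_\alpha$. For $\alpha>1$ the minimizer is still $\mu_1$. Many other anisotropies have since been treated, see \cite{CS} and the survey \cite{Mora}.

Much less is known about the evolution. For $\alpha=0$, convergence to the disc was obtained in \cite{BLL,SV}. In that case the density obeys a closed equation along trajectories and satisfies a sharp pointwise bound. For $\alpha\ne0$ this equation contains a singular integral of the density, and the argument is lost. For a large class of anisotropic kernels, Carrillo and Shu \cite{CS} showed that elliptic profiles form an invariant finite dimensional family, and proved convergence to the minimizer within that family. For anisotropic kernels decaying at infinity, the recent work \cite{CGPS} shows, among other things, that limit points of the flow are steady states. A related evolution, with motion confined to slip planes, was derived in \cite{MPS}. To our knowledge, it has remained open for every $\alpha\in(0,1]$ whether general solutions of \eqref{eq} reach the minimizer, and in particular whether the dynamics produces a wall.

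Uniqueness of the minimizer does not answer this question. It comes from convexity along linear interpolation, whereas a steady state only satisfies $\nabla P=0$ where there is mass. Other steady states do exist: the semicircle law on the \emph{horizontal} axis is one, for every $\alpha$. One must also exclude states with several components, with holes, or with pieces of walls attached to a diffuse part.

We answer the question positively in the whole range $0\le\alpha\le1$, and show that for $\alpha>1$ there is no global square integrable solution. The results are stated in Section \ref{S2}. Section \ref{S3} contains the basic identities, and Section \ref{S4} extends them to singular measures. In Section \ref{S5} we derive the dissipation laws, prove breakdown for $\alpha>1$, and construct solutions for $\alpha\le1$. Section \ref{S6} treats the ellipse and Section \ref{S7} the wall.

\section{Weak formulation and main results}\label{S2}

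Let $\PP$ be the set of probability measures on $\R^2$ with finite second moment, and let $d_2$ be the quadratic Wasserstein distance. We identify absolutely continuous measures with their densities. The letter $C$ denotes constants that may depend on $\alpha$. Unless a measure is indicated, double integrals are taken against $d\rho(x)d\rho(y)$, with kernels evaluated at $x-y$.

With the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, the operator $L\rho:=-\Delta W*\rho$ has the symbol
\begin{equation}\label{symb}
m(\xi)=2\pi\,\frac{(1-\alpha)\xi_1^2+(1+\alpha)\xi_2^2}{|\xi|^2},
\end{equation}
see \cite[Section 2]{Ell}. For smooth solutions, the entropy $H(\rho)=\int\rho\log\rho$ satisfies
\begin{equation}\label{ent}
\frac{d}{dt}H(\rho_t)=\int\rho_t\,\Delta P=2-\langle L\rho_t,\rho_t\rangle .
\end{equation}
We therefore measure the size of a solution by
$$
N(\rho)^2=\int|\widehat\rho|^2d\xi\quad\text{if }\alpha\ne1,\qquad
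N(\rho)^2=\int\frac{\xi_2^2}{|\xi|^2}|\widehat\rho|^2d\xi\quad\text{if }\alpha=1 .
$$
The equation is understood in the symmetrized form of Delort and Schochet, see \cite{Sch}.

\begin{definition}\label{def}
A \emph{solution} on $[0,T)$ is a narrowly continuous curve $t\mapsto\rho_t\in\PP$, with locally bounded second moment, such that $t\mapsto N(\rho_t)$ belongs to $L^2_{loc}((0,T))$ and, for all $\varphi\in C_c^\infty(\R^2)$,
\begin{equation}\label{weak}
\frac d{dt}\int\varphi\,d\rho=-\frac12\iint_{x\ne y}\nabla W(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)-\int x\cdot\nabla\varphi\,d\rho
\end{equation}
in the sense of distributions. It is \emph{global} if $T=\infty$.
\end{definition}

No energy or entropy inequality is assumed. Classical solutions with bounded density and bounded second moment are included. The next statement shows that the class is large.

\begin{proposition}\label{exist}
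Let $0\le\alpha\le1$. Every $\rho_0\in\PP$ with finite entropy is the initial value of a global solution.
\end{proposition}

Our first theorem concerns the subcritical range.

\begin{theorem}\label{thm1}
Let $0\le\alpha<1$.
\begin{enumerate}
\item If $\mu\in\PP\cap L^2$ satisfies $\nabla W*\mu+x=0$ $\mu$-almost everywhere, then $\mu=\mu_\alpha$.
\item Every global solution satisfies, as $t\to\infty$,
$$
d_2(\rho_t,\mu_\alpha)\to0,\qquad I(\rho_t)\to I(\mu_\alpha),\qquad \frac1t\int_1^t\|\rho_s-\mu_\alpha\|_{L^2}^2\,ds\to0 .
$$
\end{enumerate}
\end{theorem}

For dislocations we introduce the \emph{misalignment}
$$
\Lambda(\rho)=\iint\frac{(x_1-y_1)^2}{|x-y|^2}+2\int x_1^2\,d\rho .
$$
Its first term is the mean square of the sine of the angle between the vertical and the segment joining two dislocations. It vanishes exactly when $\rho$ is carried by a vertical line.

\begin{theorem}\label{thm2}
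Let $\alpha=1$ and let $\rho$ be a global solution. There is a constant $C_0$, depending on the solution, such that the following holds.
\begin{enumerate}
\item The function $t\mapsto\Lambda(\rho_t)$ is nonincreasing on $(0,\infty)$, and for $t\ge2$
$$
\Lambda(\rho_t)\le\frac1{2t}+\frac{C_0}{t^{3/2}} .
$$
\item For $t\ge2$ we have $d_2(\rho_t,\mu_1)\le C_0\,t^{-1/2}$.
\end{enumerate}
Moreover, there are solutions with bounded, compactly supported initial density for which $2t\Lambda(\rho_t)\to1$.
\end{theorem}

Above the critical value, a singularity always forms.

\begin{theorem}\label{thm3}
Let $\alpha>1$ and let $\rho$ be a solution on $[0,T)$. Then for every $t_0\in(0,T)$
$$
T\le t_0+\frac{2\alpha}{(\alpha-1)^2}\big(I(\rho_{t_0})-\inf I\big)<\infty .
$$
One may take $t_0=0$ if $\rho\in L^2((0,\delta)\times\R^2)$ for some $\delta>0$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The confinement can be removed by scaling. If $\widetilde\rho_s$ solves $\partial_s\widetilde\rho=\Div(\widetilde\rho\,\nabla W*\widetilde\rho)$, then its image by $x\mapsto x/\sqrt{1+2s}$ solves \eqref{eq} with $t=\frac12\log(1+2s)$. Thus, for $\alpha=1$, a freely expanding cloud also becomes a wall on the scale of its own size.
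\item The condition on $N$ cannot be dropped, because the horizontal semicircle law satisfies \eqref{weak}. For $\alpha=1$ the condition does allow vertical walls: for instance $N(\mu_1)<\infty$.
\item We do not claim uniqueness for the Cauchy problem; the theorems apply to all solutions. We obtain no rate for $\alpha<1$, and we do not claim that the exponent in Theorem \ref{thm2}-(2) is optimal. The mobility in \eqref{eq} is isotropic, so motion by glide alone is not covered.
\end{enumerate}
\end{remarks}

Let us describe the proofs. Write $z=x_1+ix_2$ and $Y=Y_1+iY_2=z+\alpha\,\frac1z*\rho$. Testing the force against $Y$ gives an expression that is cubic in $\rho$. Melnikov's three point identity \cite{Mel,MV}, together with its derivative under a linear deformation of the plane, reduces it to
\begin{equation}\label{key}
\int\nabla P\cdot Y\,d\rho=\int(x_1^2+Y_2^2)\,d\rho-\frac{1-\alpha}2 .
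\end{equation}
For $\alpha>1$ the right-hand side is bounded away from zero, so the energy is exhausted in finite time. For $\alpha=1$ it is a sum of squares, and this leads to a Riccati inequality for $\Lambda$. For $\alpha<1$ it prescribes the second moment of the image of a steady state by the map $(x_1,Y_2)$. A quasiconformal argument bounds the density of this image, and the prescribed moment turns out to be the smallest one compatible with that bound. The equality case yields the ellipse.

\section{Cubic identities for the Cauchy transform}\label{S3}

For $\rho\in\PP$ we set
$$
E=\frac{x}{|x|^2}*\rho,\qquad \mathcal C=\frac1z*\rho=E_1-iE_2,\qquad Y=z+\alpha\,\mathcal C=(x_1+\alpha E_1,\;x_2-\alpha E_2).
$$
In this section $\rho\in\PP\cap L^2$. By the H\"older and Hardy--Littlewood--Sobolev inequalities,
\begin{equation}\label{hls}
\int\big(|x|^{-1}*\rho\big)^2d\rho\le\|\rho\|_{L^{3/2}}\big\||x|^{-1}*\rho\big\|_{L^6}^2\le C\|\rho\|_{L^{3/2}}^3 ,
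\end{equation}
so all the integrals below converge absolutely. Define
\begin{equation}\label{DR}
D(\rho)=\int|\nabla P|^2d\rho,\qquad R(\rho)=\int(x_1^2+Y_2^2)\,d\rho-\frac{1-\alpha}2 .
\end{equation}

\begin{proposition}\label{cubic}
For $\alpha\ge0$ and $\rho\in\PP\cap L^2$ we have $\int E_1^2\,d\rho=\int E_2^2\,d\rho$ and
\begin{equation}\label{cub}
\int\nabla P\cdot Y\,d\rho=R=\int(x_2^2+Y_1^2)\,d\rho-\frac{1+\alpha}2 .
\end{equation}
In particular,
\begin{equation}\label{RD}
R^2\le D\,(1+2R).
\end{equation}
\end{proposition}

\begin{proof}
For distinct complex numbers $z_1,z_2,z_3$, summing over permutations gives
$$
\sum_{(j,k,l)}\frac1{(z_j-z_k)(z_j-z_l)}=0 .
$$
Replace $z_j$ by $z_j+\E\bar z_j$ and differentiate at $\E=0$. We get
$$
\sum_{(j,k,l)}\frac{\bar z_j-\bar z_k}{(z_j-z_k)^2(z_j-z_l)}=0 .
$$
Let $\mathcal S=(\bar z/z^2)*\rho$. Integrating both identities against $\rho^{\otimes3}$, which \eqref{hls} allows, gives
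\begin{equation}\label{mel}
\int\mathcal C^2d\rho=0,\qquad\int\mathcal C\,\mathcal S\,d\rho=0 .
\end{equation}
The real part of the first one says that $\int E_1^2d\rho=\int E_2^2d\rho=:p$.

Put $M=\int|x|^2d\rho$ and $k=\iint(2A-1)$. Symmetrizing in two points, and using $x\cdot\nabla W=-1$, we find
$$
\int x_1E_1\,d\rho=\frac{1+k}4,\qquad\int x_2E_2\,d\rho=\frac{1-k}4,\qquad\int x\cdot\nabla P\,d\rho=M-\frac12 .
$$
Since $A=\frac12+\frac14(z/\bar z+\bar z/z)$, we have
$$
\partial_1P-i\partial_2P=\bar z-\mathcal C+\frac\alpha2\big(\overline{\mathcal C}-\mathcal S\big).
$$
Multiplying by $\mathcal C$ and using \eqref{mel} gives
$$
\RE\int(\partial_1P-i\partial_2P)\,\mathcal C\,d\rho=\RE\int\bar z\,\mathcal C\,d\rho+\frac\alpha2\int|\mathcal C|^2d\rho=\frac k2+\alpha p .
$$
As $\nabla P\cdot Y=\RE[(\partial_1P-i\partial_2P)Y]$, it follows that
$$
\int\nabla P\cdot Y\,d\rho=M-\frac12+\frac{\alpha k}2+\alpha^2p .
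$$
On the other hand, expanding the squares,
$$
\int(x_1^2+Y_2^2)\,d\rho=M-\frac{\alpha(1-k)}2+\alpha^2p,\qquad
\int(x_2^2+Y_1^2)\,d\rho=M+\frac{\alpha(1+k)}2+\alpha^2p .
$$
This proves \eqref{cub}. Adding the two expressions of $R$ gives $\int|Y|^2d\rho=1+2R-M$, and \eqref{RD} follows from the Cauchy--Schwarz inequality.
\end{proof}

When $\alpha=1$ we also need
\begin{equation}\label{G}
G(\rho)=\int\Big[x_1^2+(\partial_1P)^2+(\partial_2P-Y_2)^2\Big]d\rho,\qquad B=\nabla A*\rho+2x_1e_1 .
\end{equation}
The field $2B$ is the Wasserstein gradient of $\Lambda$.

\begin{proposition}\label{damp}
For $\alpha=1$ and $\rho\in\PP\cap L^2$ we have $\int B\cdot\nabla P\,d\rho=G$ and
\begin{equation}\label{LG}
\Lambda^2\le G\,(1+R+5\Lambda).
\end{equation}
\end{proposition}

\begin{proof}
From $\nabla A*\rho=\nabla P-x+E$ we get $B=(\partial_1P+Y_1,\,\partial_2P-Y_2)$. By \eqref{cub},
$$
\int Y_1\,\partial_1P\,d\rho=\int\big(x_1^2+Y_2^2-Y_2\,\partial_2P\big)d\rho .
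$$
Inserting this into $\int B\cdot\nabla P\,d\rho$ gives $G$.

Next, symmetrization gives $\Lambda=2\int x_1Y_1d\rho$. It also gives $\int x\cdot B\,d\rho=2\int x_1^2d\rho$, because $x\cdot\nabla A=0$. Together they yield
$$
\Lambda=\int\Big[x_1(Y_1+2x_1)-x_1\,\partial_1P-x_2(\partial_2P-Y_2)\Big]d\rho .
$$
By the Cauchy--Schwarz inequality and \eqref{cub},
$$
\Lambda^2\le G\int\big[(Y_1+2x_1)^2+|x|^2\big]d\rho=G\Big(1+R+2\Lambda+5\int x_1^2d\rho\Big).
$$
Since $\int x_1^2d\rho\le\Lambda/2$, we obtain \eqref{LG}.
\end{proof}

\section{Basic properties of admissible measures}\label{S4}

For $\alpha=1$, a measure with $N(\rho)<\infty$ may be singular, and $Y_1$ may jump across its support. However, $D$, $R$ and $G$ involve only $\nabla P$ and $Y_2$. We now show that these functions have traces on $\rho$.

\begin{lemma}\label{trace}
Let $\rho\in\PP$ with $N=N(\rho)<\infty$.
\begin{enumerate}
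\item We have $\|\rho\|_{\dot H^{-3/4}}\le CN^{1/4}$. In particular, $\rho$ has no atoms and $I(\rho)<\infty$.
\item The restriction of test functions extends to a linear map $\dot H^{7/8}\to L^2(\rho)$ of norm at most $CN^{1/8}$.
\item The functions $\partial_jW*\rho$ and $E_2$ have $\dot H^{7/8}$ norm at most $CN^{7/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf(1)} Let $\Gamma_\lambda=\{|\xi_2|<\lambda|\xi|^{1/4}\}$. The integral of $|\xi|^{-3/2}$ over $\Gamma_1$ is finite, so by scaling its integral over $\Gamma_\lambda$ is $C\lambda^{2/3}$. Outside $\Gamma_\lambda$ we have $|\xi|^{-3/2}\le\lambda^{-2}\xi_2^2/|\xi|^2$. Since $|\widehat\rho|\le1$,
$$
\int|\xi|^{-3/2}|\widehat\rho|^2d\xi\le C\lambda^{2/3}+\lambda^{-2}N^2 .
$$
Take $\lambda=N^{3/4}$. The left-hand side is a multiple of $\iint|x-y|^{-1/2}$, which gives the last two assertions.

{\bf(2)} For $g\in C_c^\infty$, the planar product law $\dot H^{7/8}\cdot\dot H^{7/8}\subset\dot H^{3/4}$ of \cite[Corollary 2.55]{BCD} gives
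$$
\int g^2d\rho\le C\|\rho\|_{\dot H^{-3/4}}\|g^2\|_{\dot H^{3/4}}\le CN^{1/4}\|g\|_{\dot H^{7/8}}^2 .
$$
We conclude by density.

{\bf(3)} By \eqref{symb}, each of these functions $g$ satisfies $|\widehat g|\le C|\widehat\rho|/|\xi|$, and even $|\widehat g|\le C|\xi_2||\widehat\rho|/|\xi|^2$ when $\alpha=1$. Hence $\|g\|_{\dot H^1}\le CN$ and $\|g\|_{\dot H^{1/4}}\le CN^{1/4}$. It remains to interpolate.
\end{proof}

The trace in (2) is the usual restriction if $g$ is continuous or $\rho$ is absolutely continuous. We use it to define $\nabla P$ and $Y_2$ in $L^2(\rho)$, and then $D,R,G$ by \eqref{DR} and \eqref{G}.

Let $\eta_\E$ be the centered Gaussian with covariance $\E^2\mathrm{Id}$, $0<\E\le1$. Put $\rho_\E=\eta_\E*\rho$, and let $P_\E,E_\E,Y_\E,B_\E$ be the fields generated by $\rho_\E$. We also put $W^\E=\eta_\E*\eta_\E*W$. Then $\nabla W^\E$ is smooth, bounded and Lipschitz, and
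\begin{equation}\label{Weps}
|\nabla W^\E(x)|\le C/|x|,\qquad\nabla W^\E\to\nabla W\ \text{ uniformly on }\{|x|\ge\delta\}\ \text{ for all }\delta>0.
\end{equation}
By Lemma \ref{trace},
\begin{equation}\label{Wconv}
\nabla W^\E*\rho\to\nabla W*\rho\quad\text{in }L^2(\rho).
\end{equation}

\begin{lemma}\label{moll}
Let $\rho\in\PP$ with $N=N(\rho)<\infty$, and let $d\pi_\E=d\rho(y)\,\eta_\E(h)\,dh$.
\begin{enumerate}
\item Let $f$ be one of $x_j,\partial_jP,Y_2$, and let $f_\E$ be the corresponding function for $\rho_\E$. The norm of $f_\E(y+h)-f(y)$ in $L^2(\pi_\E)$ is at most $C(1+N)$ and tends to $0$ with $\E$.
\item The norms of $\nabla W*\rho_\E$ and $E_\E$ in $L^2(\rho_\E)$ are at most $CN$.
\item The values of $D,R,G,\Lambda$ at $\rho_\E$ converge to their values at $\rho$. Consequently $\rho$ satisfies \eqref{RD}, and also \eqref{LG} if $\alpha=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
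{\bf(1)} We can write $f=\ell+g$ and $f_\E=\ell+\eta_\E*g$, with $\ell$ linear and $\|g\|_{\dot H^{7/8}}\le CN^{7/8}$. The squared norm is therefore at most
$$
C\E^2+CN^{1/4}\int\|(\eta_\E*g)(\cdot+h)-g\|_{\dot H^{7/8}}^2\,\eta_\E(h)\,dh .
$$
This is bounded by $C(1+N^2)$, and tends to $0$ by continuity of translations.

{\bf(2)} Since $N(\rho_\E)\le N$, Lemma \ref{trace} bounds $\nabla W*\rho_\E$ and the second component of $E_\E$. By Proposition \ref{cubic}, the first component has the same norm as the second.

{\bf(3)} The image of $\pi_\E$ by $(y,h)\mapsto y+h$ is $\rho_\E$, so (1) gives the convergence of $D,R,G$. That of $\Lambda$ follows from dominated convergence, as $\rho$ has no atoms.
\end{proof}

\section{Dissipation laws and global existence}\label{S5}

\subsection{A priori identities}

\begin{proposition}\label{laws}
Let $\alpha\ge0$ and let $\rho$ be a solution on $[0,T)$.
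\begin{enumerate}
\item The equation $\partial_t\rho=\Div(\rho\nabla P)$ holds in distributions, $D(\rho_t)\in L^1_{loc}((0,T))$, and $M(t)=\int|x|^2d\rho_t$ satisfies $M'=1-2M$.
\item The function $I(\rho_t)$ is finite and locally absolutely continuous on $(0,T)$, and $\frac d{dt}I=-2D$.
\item If $\alpha=1$, the same is true of $\Lambda(\rho_t)$, and $\frac d{dt}\Lambda=-2G$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf(1)} Lemma \ref{trace} gives $D\le C(M+N^2)$. At a time when $N<\infty$, and for a Lipschitz vector field $\psi$, we use \eqref{Weps} and \eqref{Wconv} to let $\E\to0$ in the symmetrized form of $\int\psi\cdot\nabla W^\E*\rho\,d\rho$. This gives
\begin{equation}\label{sym}
\int\psi\cdot\nabla W*\rho\,d\rho=\frac12\iint\nabla W(x-y)\cdot\big(\psi(x)-\psi(y)\big).
\end{equation}
Thus \eqref{weak} is the continuity equation. As its velocity is square integrable, a cut-off argument allows smooth test functions whose gradient grows at most linearly. The same holds for the continuity equation satisfied by $\rho\otimes\rho$. Testing with $|x|^2$, and taking $\psi=x$ in \eqref{sym}, we get $M'=1-2M$.

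{\bf(2)} We have $I(\rho_\E)=\iint W^\E+M+2\E^2$. By (1), this is locally absolutely continuous in time, and
$$
\frac d{dt}I(\rho_\E)=-2\int(\nabla W^\E*\rho+x)\cdot\nabla P\,d\rho=-2\int\nabla P_\E(y+h)\cdot\nabla P(y)\,d\pi_\E .
$$
By Lemma \ref{moll}, the right-hand side tends to $-2D$ for almost every $t$ and is dominated by $C(1+M+N^2)$. It therefore converges in $L^1_{loc}((0,T))$.

As $-\log|x|$ is superharmonic, the logarithmic energy of $\rho_\E$ increases to that of $\rho$ when $\E\downarrow0$, at every time. The other terms of $I(\rho_\E)$ are bounded. The limit is finite at almost every time by Lemma \ref{trace}, and hence at every $t\in(0,T)$, since the increments of $I(\rho_\E)$ converge. So $\rho_t$ has no atoms, and $I(\rho_\E)\to I(\rho)$ at every $t\in(0,T)$. This proves (2).

{\bf(3)} In the same way, $\Lambda(\rho_\E)\to\Lambda(\rho)$ at every $t\in(0,T)$, and
$$
\frac d{dt}\Lambda(\rho_\E)=-2\int B_\E(y+h)\cdot\nabla P(y)\,d\pi_\E .
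$$
Here $B_\E=\nabla W*\rho_\E+E_\E+2x_1e_1$ has squared norm at most $C(1+M+N^2)$ in $L^2(\rho_\E)$. By Lemma \ref{moll}-(1), we may replace $\nabla P(y)$ by $\nabla P_\E(y+h)$, with an error tending to $0$ in $L^1_{loc}((0,T))$. By Proposition \ref{damp} the resulting expression is $-2G(\rho_\E)$. It converges to $-2G(\rho)$, with the same domination.
\end{proof}

\subsection{Finite lifespan above the critical value}

\begin{proof}[Proof of Theorem \ref{thm3}]
By definition, $R\ge(\alpha-1)/2>0$. The function $r\mapsto r^2/(1+2r)$ increases on $(0,\infty)$, so \eqref{RD} gives $D\ge(\alpha-1)^2/(4\alpha)$ at almost every time. By Proposition \ref{laws}, for $t_0<t<T$,
$$
\inf I\le I(\rho_t)\le I(\rho_{t_0})-\frac{(\alpha-1)^2}{2\alpha}(t-t_0).
$$
This is the desired bound. If $N(\rho_t)$ is square integrable near $0$, the proof of Proposition \ref{laws} applies on $[0,T)$, and we may take $t_0=0$.
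\end{proof}

\subsection{Construction of solutions}

We rely on the entropy balance \eqref{ent}, as was done for the Groma--Balogh system in \cite{CEMR}. Recall that $H$ is bounded below on any subset of $\PP$ with bounded second moments.

\begin{proof}[Proof of Proposition \ref{exist}]
Replace $W$ by $W^\E$ in \eqref{eq}. The velocity is then smooth and globally Lipschitz, and the usual fixed point argument on characteristics gives a global solution $\rho^\E$ with initial value $\rho_0$. By \eqref{Weps}, its second moment satisfies $M'\le C-2M$, and so is bounded uniformly in $t$ and $\E$. The formula for the Jacobian of the flow gives
$$
H(\rho^\E_t)+\int_0^t\big\langle L(\eta_\E*\rho_s^\E),\eta_\E*\rho_s^\E\big\rangle\,ds=H(\rho_0)+2t .
$$
As $0\le\alpha\le1$, \eqref{symb} yields $\int_0^tN(\eta_\E*\rho^\E_s)^2ds\le C_0(1+t)$, with $C_0$ independent of $\E$.

By \eqref{Weps} and the symmetrized formulation, the functions $t\mapsto\int\varphi\,d\rho_t^\E$ are uniformly Lipschitz for each $\varphi\in C^\infty_c$. Hence, along a subsequence, $\rho^\E_t$ converges narrowly for every $t$. The limit $\rho_t$ is narrowly continuous and has bounded second moment. The Fourier transforms converge pointwise, so Fatou's lemma gives $\int_0^tN(\rho_s)^2ds\le C_0(1+t)$.

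In particular, $\rho_t\otimes\rho_t$ does not charge the diagonal for almost every $t$. The integrands in the regularized form of \eqref{weak} are uniformly bounded and converge uniformly on $\{|x-y|\ge\delta\}$. We can therefore pass to the limit and obtain \eqref{weak}.
\end{proof}

\section{Convergence to the ellipse law}\label{S6}

In this section $0\le\alpha<1$.

\subsection{Rigidity of steady states}

We write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. We use the Stoilow factorization \cite[Chapter 5]{AIM}: if $f\in H^1_{loc}(\C)$ and $|\bar\partial f|\le\alpha|\partial f|$ almost everywhere, then $f=F\circ\phi$, where $F$ is entire and $\phi$ is an orientation preserving homeomorphism of $\C$. The device of adding $i\lambda z$ in the first step is standard for reduced Beltrami equations, see \cite[Chapter 6]{AIM} and \cite{IKO}.

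\begin{proof}[Proof of Theorem \ref{thm1}-(1)]
All fields are generated by $\mu$. We have $E\in L^6$ and $\nabla E\in L^2$, and both $Y$ and $\nabla P$ belong to $H^1_{loc}$. By \eqref{symb},
$$
\Delta P=2-L\mu=2-(1-\alpha)\partial_1E_1-(1+\alpha)\partial_2E_2 .
$$
Since $\Div E=2\pi\mu$ and $\partial_1E_2=\partial_2E_1$, this gives
\begin{equation}\label{dY}
\bar\partial Y=\alpha\pi\mu,\qquad\partial_1Y_1=(1+\alpha)\pi\mu+\tfrac12\Delta P,\qquad\partial_2Y_2=(1-\alpha)\pi\mu+\tfrac12\Delta P .
\end{equation}
In particular, $\RE\partial Y=\pi\mu+\frac12\Delta P$.

\smallskip
{\bf Step 1: $Y$ is strictly monotone.} The gradient of a Sobolev function vanishes almost everywhere on its zero set. So $\Delta P=0$ almost everywhere on $\{\mu>0\}$, and
$$
\bar\partial Y=\alpha\,{\bf1}_{\{\mu>0\}}\RE\partial Y .
$$
For each $\lambda\in\R$, the map $f_\lambda=Y+i\lambda z$ solves the same equation. It thus has a Stoilow factorization $F_\lambda\circ\phi_\lambda$.

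It follows that $Y_1$ and $Y_2$ are continuous and satisfy the maximum and minimum principles. Their oscillation on a unit disc is then at most their oscillation on any concentric circle of radius in $(1,2)$. Averaging over the radius, it is bounded by $C(1+\|\nabla E\|_{L^2})$. Since $Y-z\in L^6$, we conclude that $Y-z$ is bounded.

Hence $f_\lambda=(1+i\lambda)z+O(1)$ is proper, and $F_\lambda$ is a polynomial. Its degree is the winding number of $f_\lambda$ along large circles, which is one. So every $f_\lambda$ is injective. This means that the quotient $(Y(z)-Y(w))/(z-w)$ never lies on the imaginary axis. The set $\{z\ne w\}$ is connected, and the quotient tends to $1$ as $|z-w|\to\infty$. Therefore
$$
\RE\frac{Y(z)-Y(w)}{z-w}>0\qquad\text{for all }z\ne w .
$$
Thus $Y_1$ increases strictly on horizontal lines and $Y_2$ increases strictly on vertical lines. As $Y-z$ is bounded, the maps
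$$
\Phi_1(x)=(Y_1(x),x_2),\qquad\Phi_2(x)=(x_1,Y_2(x))
$$
are homeomorphisms of $\R^2$. Also, by \eqref{dY}, $\Delta P=2\partial_2Y_2\ge0$ on $\{\mu=0\}$. So $\Delta P\ge0$ almost everywhere.

\smallskip
{\bf Step 2: the images of $\mu$ are discs.} The function $Y_2$ is locally absolutely continuous on almost every vertical line. Changing variables on these lines gives, for every Borel function $g\ge0$,
\begin{equation}\label{cv}
\int g\circ\Phi_2\,\Big((1-\alpha)\pi\mu+\tfrac12\Delta P\Big)dx=\int g\,dx .
\end{equation}
So the probability measure $\nu=(\Phi_2)_\#\mu$ has density at most $1/(\pi(1-\alpha))$. Let $\nu_0$ be the uniform probability measure on $\{|x|^2\le1-\alpha\}$. Then
$$
\big(|x|^2-(1-\alpha)\big)(\nu-\nu_0)\ge0\quad\text{almost everywhere.}
$$
Since $\mu$ is steady, \eqref{cub} gives $R(\mu)=0$, that is,
$$
\int|x|^2d\nu=\frac{1-\alpha}2=\int|x|^2d\nu_0 .
$$
Hence $\nu=\nu_0$. In the same way, the second equality in \eqref{cub} shows that $(\Phi_1)_\#\mu$ is uniform on $\{|x|^2\le1+\alpha\}$.

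The support $K$ of $\mu$ is thus the preimage of a closed disc under each of the two homeomorphisms. It is a compact Jordan domain, and
\begin{equation}\label{bdry}
x_2^2+Y_1^2=1+\alpha,\qquad x_1^2+Y_2^2=1-\alpha\qquad\text{on }\partial K .
\end{equation}
Moreover, taking $g={\bf1}_{\{|x|^2\le1-\alpha\}}$ in \eqref{cv} gives $\int_K\Delta P=0$. So $L\mu=2$ almost everywhere on $K$.

\smallskip
{\bf Step 3: identification of $\mu$.} The function
$$
Q=Y^2-z^2-2\alpha=\alpha\,(2z\,\mathcal C+\alpha\,\mathcal C^2-2)
$$
is continuous on $\C$, holomorphic on the connected set $\C\setminus K$, and tends to $0$ at infinity. By \eqref{bdry}, its real part vanishes on $\partial K$. The maximum principle gives $\RE Q=0$ outside $K$. Hence $Q=0$ outside $K$, and by continuity on $\partial K$.

Taking the imaginary part, we get $Y_1Y_2=x_1x_2$ on $\partial K$. Squaring and using \eqref{bdry},
$$
(1+\alpha-x_2^2)(1-\alpha-x_1^2)=x_1^2x_2^2,\qquad\text{that is,}\qquad\frac{x_1^2}{1-\alpha}+\frac{x_2^2}{1+\alpha}=1 .
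$$
The Jordan curve $\partial K$ is contained in $\partial\Omega_\alpha$, so $K=\Omega_\alpha$.

Finally, the potential of $\mu_\alpha$ is constant on $\Omega_\alpha$, so $L\mu_\alpha=2$ there too. Therefore $\langle L(\mu-\mu_\alpha),\mu-\mu_\alpha\rangle=0$. Since $m\ge2\pi(1-\alpha)>0$, we conclude that $\mu=\mu_\alpha$.
\end{proof}

\subsection{Entropy bound and convergence}

\begin{lemma}\label{entlem}
For every global solution there is $C_0$ such that $\int_1^t\langle L\rho_s,\rho_s\rangle\,ds\le2t+C_0$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Locally in $t>0$, we have $\rho\in L^2_tL^2$ and $\nabla P\in L^2_tH^1_{loc}$. The DiPerna--Lions commutator lemma \cite[Lemma II.1]{DL} therefore gives, for every $\beta\in C^1$ with $\beta(0)=0$ and $\beta'$ bounded,
$$
\partial_t\beta(\rho)-\Div\big(\beta(\rho)\nabla P\big)=\big(\rho\beta'(\rho)-\beta(\rho)\big)\Delta P .
$$
We may integrate this over $\R^2$, because $\rho\nabla P$ and $\rho\,\Delta P=\rho(2-L\rho)$ are integrable, locally in time.

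Choose $\beta'(r)=1+\log\min\{\max\{r,\delta\},1/\delta\}$. Then $0\le r\beta'(r)-\beta(r)\le r$ and $|\beta(r)|\le Cr(1+|\log r|)$. As $\delta\to0$, we have $r\beta'(r)-\beta(r)\to r$ and $\beta(r)\to r\log r$. Also, $\rho\log\rho$ is integrable when $\rho\in\PP\cap L^2$. By dominated convergence, \eqref{ent} holds in integrated form between almost every pair of positive times.

The second moment is bounded by Proposition \ref{laws}, so $H(\rho_t)$ is bounded below. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}-(2)]
By Proposition \ref{laws} and Lemma \ref{entlem}, $\int_1^\infty D\,dt<\infty$ and $\int_1^t\|\rho_s\|_{L^2}^2ds=O(t)$. So there are times $t_j\to\infty$ such that $\rho_j=\rho_{t_j}$ is bounded in $L^2$ and $D(\rho_j)\to0$. After extraction, $\rho_j$ converges narrowly and weakly in $L^2$ to some $\mu\in\PP\cap L^2$.

The fields $\nabla W*\rho_j$ are bounded in $H^1_{loc}$, so they converge to $\nabla W*\mu$ strongly in $L^4_{loc}$. For $\chi\in C_c(\R^2)$ with $0\le\chi\le1$, we obtain
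$$
\int\chi\,|\nabla W*\mu+x|^2d\mu=\lim_j\int\chi\,|\nabla W*\rho_j+x|^2d\rho_j=0 .
$$
By the first part of the theorem, $\mu=\mu_\alpha$.

We claim that $I(\rho_j)\to I(\mu_\alpha)$. First, $M(t)\to\frac12=\int|x|^2d\mu_\alpha$. Next, $\rho_j\otimes\rho_j$ converges weakly in $L^2(\R^4)$, and $W(x-y)\in L^2_{loc}(\R^4)$. Finally, the contribution of the complement of a large ball is uniformly small, because the second moments are bounded and $(|W|{\bf1}_{\{|x|\le1\}})*\rho_j$ is bounded in $L^\infty$. This proves the claim.

Since the energy is monotone, $I(\rho_t)\to I(\mu_\alpha)=\min I$. By lower semicontinuity, every narrow limit point of $\rho_t$ is a minimizer, and hence equals $\mu_\alpha$ by \cite[Theorem 1.1]{Ell}. As the second moments converge, $d_2(\rho_t,\mu_\alpha)\to0$.

The averages $\frac1t\int_1^t\rho_s\,ds$ are bounded in $L^2$, so they converge weakly in $L^2$ to $\mu_\alpha$. Using $\langle L\mu_\alpha,\mu_\alpha\rangle=2$ and Lemma \ref{entlem}, we get
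$$
\limsup_{t\to\infty}\frac1t\int_1^t\big\langle L(\rho_s-\mu_\alpha),\rho_s-\mu_\alpha\big\rangle\,ds\le2-4+2=0 .
$$
The last assertion follows from $m\ge2\pi(1-\alpha)$.
\end{proof}

\section{Collapse to the wall}\label{S7}

In this section $\alpha=1$ and $\rho$ is a global solution. We prove Theorem \ref{thm2}. Constants denoted by $C_0$ may depend on the solution.

\subsection{Decay of the misalignment}

By Proposition \ref{laws}, $\Lambda(t)=\Lambda(\rho_t)$ is nonincreasing and $D$ is integrable on $(1,\infty)$. We have $R\ge0$, and \eqref{RD} gives $R\le\sqrt D+2D$. Hence
\begin{equation}\label{intR}
\int_1^tR\,ds\le C_0\sqrt t .
\end{equation}
Fix $t\ge2$. We may assume $\Lambda(t)>0$, so that $\Lambda>0$ on $[1,t]$. By Proposition \ref{laws} and \eqref{LG}, almost everywhere on this interval,
$$
\Big(\frac1\Lambda\Big)'=\frac{2G}{\Lambda^2}\ge\frac2{1+R+5\Lambda}.
$$
Integrating and applying the Cauchy--Schwarz inequality, we get
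\begin{equation}\label{ric}
\Lambda(t)\le\frac1{2(t-1)^2}\int_1^t(1+R+5\Lambda)\,ds .
\end{equation}
Using \eqref{intR} and $\Lambda(s)\le\Lambda(1)$, we first find $\Lambda(t)\le C_0/t$. Then $\int_1^t\Lambda\,ds\le C_0\log t$, and a second use of \eqref{ric} gives
$$
\Lambda(t)\le\frac1{2t}+\frac{C_0}{t^{3/2}} .
$$
This is Theorem \ref{thm2}-(1).

\subsection{Profile of the wall}

Let $\sigma_t$ be the image of $\rho_t$ by $x\mapsto x_2$, and put $w(t)=d_2(\sigma_t,\sigma_\star)^2$. Then
$$
d_2(\rho_t,\mu_1)^2=\int x_1^2\,d\rho_t+w(t)\le\tfrac12\Lambda(t)+w(t).
$$
So Theorem \ref{thm2}-(2) follows from $\Lambda\le C_0/t$, Gronwall's lemma and the next estimate. Its proof perturbs the displacement convexity argument for the one-dimensional logarithmic energy, for which see \cite{CFP}.

\begin{lemma}
The function $w$ is locally absolutely continuous on $(0,\infty)$, and $w'+2w\le\Lambda$ almost everywhere.
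\end{lemma}

\begin{proof}
We first note that $\sigma$ has no atoms when $N(\rho)<\infty$. Indeed, $\widehat\rho(\xi_1,\cdot)\in L^2(\R)$ for almost every $\xi_1$. For such $\xi_1$, the image of $e^{-i\xi_1x_1}\rho$ by $x\mapsto x_2$ is absolutely continuous, and it suffices to let $\xi_1\to0$.

At such a time there is a bounded continuous nondecreasing map $\tau$ with $\tau_\#\sigma=\sigma_\star$. The curve $\sigma_t$ solves a continuity equation whose velocity is the conditional expectation of $-\partial_2P$ given $x_2$. The formula for the derivative of the Wasserstein distance \cite[Theorem 8.4.7 and Remark 8.4.8]{AGS} shows that $w$ is locally absolutely continuous and that, almost everywhere,
$$
w'=-2\int\big(x_2-\tau(x_2)\big)\,\partial_2P\,d\rho .
$$
Since $\int\tau^2d\sigma=\frac12$, this can be written as
\begin{equation}\label{w}
w'+2w=1-2\int y\,\tau(y)\,d\sigma-2\int x_2\,\partial_2W*\rho\,d\rho+2\int\tau(x_2)\,\partial_2W*\rho\,d\rho .
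\end{equation}
Introduce
$$
\omega(x)=-x_2\,\partial_2W(x)=(1-A)(1+2A)\ge0,\qquad q=\frac{\tau(x_2)-\tau(y_2)}{x_2-y_2}.
$$
As $\sigma$ and $\sigma_\star$ have no atoms, $0<q<\infty$ for $\rho\otimes\rho$-almost every $(x,y)$. We estimate the three integrals in \eqref{w}.

For the first one, let $S$ be the nondecreasing map sending $\sigma_\star$ to $\sigma$, and let $k_\delta(y)=y/(y^2+\delta^2)$. The Stieltjes transform of $\sigma_\star$ is $\zeta-\sqrt{\zeta^2-2}$, so $k_\delta*\sigma_\star(y)\to y$ uniformly on $[-\sqrt2,\sqrt2]$. By symmetrization and monotone convergence,
$$
2\int y\,\tau(y)\,d\sigma=2\int S(y)\,y\,d\sigma_\star=\iint\frac{S(y)-S(y')}{y-y'}\,d\sigma_\star(y)\,d\sigma_\star(y')=\iint\frac1q .
$$
For the second one, \eqref{sym} gives $-2\int x_2\,\partial_2W*\rho\,d\rho=\iint\omega$.

For the third one, note that $-\partial_2W$ is odd in $x_2$ and nonnegative for $x_2>0$. Gaussian convolution preserves these two properties. By \eqref{Wconv} and Fatou's lemma,
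$$
-2\int\tau(x_2)\,\partial_2W*\rho\,d\rho=\lim_{\E\to0}\iint\big(\tau(x_2)-\tau(y_2)\big)\big(-\partial_2W^\E\big)\ge\iint q\,\omega .
$$
Inserting these three relations into \eqref{w}, we obtain
$$
w'+2w\le\iint\Big(1+\omega-\frac1q-q\,\omega\Big)\le\iint(1-\sqrt\omega)^2 .
$$
Finally, $(1-\sqrt\omega)^2\le(1-\omega)^2=A^2(2A-1)^2\le A$, and $\iint A\le\Lambda$.
\end{proof}

\subsection{Optimality of the rate}

Let $\rho$ be the uniform probability measure on the centered ellipse with horizontal and vertical semi-axes $0<a\le b$. By \cite[Proposition 3.1]{Ell} and its proof, inside the ellipse
$$
E_1=\frac{2x_1}{a(a+b)},\qquad-\nabla W*\rho=\frac2{(a+b)^2}\Big(x_1,\ \frac{2a+b}b\,x_2\Big).
$$
Such measures therefore solve \eqref{eq} provided that
$$
\dot a=\frac{2a}{(a+b)^2}-a,\qquad\dot b=\frac{2(2a+b)}{(a+b)^2}-b .
$$
Start from the unit disc, $a=b=1$. Since $a\dot a+b\dot b=2-a^2-b^2$, we have $a^2+b^2=2$ at all times, and so
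$$
\dot a=-\frac{a^2b}{1+ab}.
$$
The solution is global, $a$ decreases to $0$, $b$ increases to $\sqrt2$, and $(1/a)'\to\sqrt2$. Hence $a\sim1/(\sqrt2\,t)$, and
$$
\Lambda=2\int x_1Y_1\,d\rho=\frac a{a+b}+\frac{a^2}2\sim\frac1{2t}.
$$
This completes the proof of Theorem \ref{thm2}.

\end{document}
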